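\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Toda system at resonance and non-degeneracy of the type B spectrum
in the $\mathcal{N}=2$ SUSY Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the type B quantization of the closed Toda chain with periodic
wave functions every degenerate free level splits completely, for any number of
particles. For all but countably many couplings the whole joint spectrum is
simple and the eigenfunctions are complete. The flag sigma model which describes
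a resonance at leading order can have degenerate vacua, so the proof has to use
the instanton series to all orders. It is based on the denominators of the
$p$-instanton terms for large primes $p$.
\end{abstract}

\maketitle

\section{Introduction}

The closed Toda chain entered gauge theory when its spectral curve was
identified with the Seiberg-Witten curve of the pure $SU(N)$ supersymmetric
Yang-Mills (SYM) theory \cite{SW,gkmmm,MW}. The Nekrasov-Shatashvili limit of
the $\Omega$-background quantizes the chain \cite{NS}, and the vacua of the
effective two-dimensional theory become its eigenstates. This development is
reviewed in \cite{gorsky}.

There are two quantizations. In type A the coordinates are real and the problem
is self-adjoint. Its solution by Hill determinants goes back to \cite{gutz,PG}
and was matched with the gauge theory in \cite{KT}. In type B the coordinates
are imaginary and the wave functions are Bloch waves. The most singular case is
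that of vanishing Bloch phases. The Coulomb parameters are then integer
multiples of $\hbar$, the instanton coefficients have poles, and the free levels
are degenerate. It is asserted in \cite{GMS} and in Section IV of \cite{gorsky}
that a small coupling removes this degeneracy completely. The same expectation
is stated in \cite{jeong}.

For $N=2$ the assertion is Ince's theorem on the Mathieu equation \cite{ince}.
For higher $N$ the evidence is perturbative. In \cite{jeong} split levels were
recovered in examples from the surface defect partition function (see \cite{JP}
for recent work in rank one). In \cite{GMS} it was proposed, and checked, that
the local theory at a resonance is a sigma model on a flag variety. We know of
no proof for general $N$. For $N>2$ the Hamiltonian is not self-adjoint, so
Jordan blocks have to be excluded. Moreover the sigma model does not decide the
question: we shall see that already for $N=4$ it leaves a triple degeneracy.

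Here we prove the assertion for all $N$ and all levels, and extend it to finite
coupling. The idea is arithmetic. A resonant set of Coulomb parameters is again
resonant with its own shift by $p\hbar$ if we work modulo a prime $p$. This
produces denominators divisible by $p$ near the instanton number $p$, and they
can be computed exactly. The operation which extracts them is a derivation.
Applied to a vacuum which stays degenerate to all orders it gives more
conditions than can be satisfied. The derivation is modelled on \'Ecalle's alien
derivative, in the form given for power series by Borinsky \cite{bor}. All large
primes are treated at once by an ultraproduct, as in \cite{AK}.

\section{Summary on the type B quantization}

Let $N\ge2$, $\hbar=1$ and $q=\Lambda^{2N}$. We take $X_j\in i\mathbf{R}/2\pi i\Z$
for $j\in\Z/N$, and put $P_j=\partial/\partial X_j$ and
$y_j=\Lambda^2e^{X_j-X_{j+1}}$. The transfer matrix of the chain is
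\be\label{transfer}
\hat t(x)=\sum_I\ \prod_{j\in I}(-y_j)\prod_{i\notin I\cup(I+1)}(x-P_i),
\ee
where $I$ runs over the subsets of $\Z/N$ with $I\cap(I+1)=\emptyset$. Its
coefficients commute \cite{skl}. They include the total momentum and, up to a
function of it and a sign, the Hamiltonian
$\mathcal H=\frac12\sum P_j^2+\sum y_j$.

We consider periodic wave functions. The operator $\mathcal H$ is a bounded
perturbation of the Laplacian on the torus, so its root subspaces are
finite-dimensional and consist of smooth functions. A joint eigenvalue is a
monic polynomial $t(x)$. We call it \emph{simple} if its joint generalized
eigenspace is one-dimensional.

At $\Lambda=0$ the eigenvalues are $t_0(x)=\prod_j(x-n_j)$ with $n\in\Z^N$. If
the distinct values of the $n_j$ occur $N_1,\dots,N_r$ times, this level has
multiplicity $\mu=N!/(N_1!\cdots N_r!)$.

\begin{theorem}\label{T1}
For every $n\in\Z^N$ there is $\Lambda_n>0$ such that for $0<|\Lambda|<\Lambda_n$
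the level $t_0$ splits into $\mu$ distinct simple joint eigenvalues.
\end{theorem}

\begin{theorem}\label{T2}
For all complex $\Lambda$ outside a countable set, every joint eigenvalue is
simple and the joint eigenfunctions span a dense subspace of $L^2$.
\end{theorem}

The exceptional set cannot be omitted, since the Mathieu equation has double
eigenvalues at certain complex couplings \cite{MS}.

\section{Baxter equation and the ring of vacua}

\subsection{Hill determinant}

We need a formal version of the Hill determinant of \cite{gutz,PG,KT,BRT} which
makes sense at a resonance. Fix $n$ and an integer $C>\max|n_j|$, and put
\[
\nu=\sum_j n_j,\qquad t(x)=t_0(x)+\sum_{j=2}^N\delta_jx^{N-j}.
\]
As in \cite{pog}, define $Y,\bar Y\in\Q(x)[[\delta,q]]$ by the continued
fractions
\[
Y(x)=t(x)-\frac{q}{Y(x+1)},\qquad \bar Y(x)=t(x)-\frac{q}{\bar Y(x-1)} .
\]
For $m\in\Z$ define $F_m,\bar F_m$ by $F_C=\bar F_{-C}=1$,
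$F_{m-1}=Y(x+m)F_m$ and $\bar F_{m+1}=\bar Y(x+m)\bar F_m$. They satisfy the
Baxter equations
\be\label{rec}
t(x+m)F_m=F_{m-1}+qF_{m+1},\qquad t(x+m)\bar F_m=\bar F_{m+1}+q\bar F_{m-1}.
\ee
In the ring $\Q[[x,\delta,q]]$ the $F_m$ with $m\ge C$ and the $\bar F_m$ with
$m\le-C$ are units. By (\ref{rec}) all $F_m,\bar F_m$ belong to this ring, and
the Wronskian
\be\label{H}
H=F_{m-1}\bar F_m-qF_m\bar F_{m-1}
\ee
does not depend on $m$. At $\delta=q=0$ it equals $\prod_{|l|\le C}t_0(x+l)$,
which has order $N$ at $x=0$. By Weierstrass preparation $H$ is a unit times a
monic polynomial $D(x)$ of degree $N$, with $D=x^N$ at $\delta=q=0$.

The shift $t(x)\to t(x+1)$ and a change of $C$ multiply $H$ by a unit and
preserve $D$. The reflection $t(x)\to(-1)^Nt(-x)$ exchanges barred and unbarred
objects, up to signs and $x\to-x$, $m\to-m$. It sends $D(x)$ to $(-1)^ND(-x)$.

\begin{lemma}\label{LR}
There are unique $R,\bar R\in\Q(x)[[\delta,q]]$, behaving as
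$x^{\pm\nu}(1+O(1/x))$ at infinity, such that
\be\label{R}
Y(x)=D(x)\frac{R(x-1)}{R(x)},\qquad \bar Y(x)=D(x)\frac{\bar R(x+1)}{\bar R(x)} .
\ee
Moreover $D=x^N+\sum_{j=2}^N\chi_jx^{N-j}$ has no term $x^{N-1}$.
\end{lemma}

\begin{proof}
Let $D_m$ be the Weierstrass polynomial of $F_m$. It has degree
$\#\{j:n_j>m\}$. For $m\le-C$ equation (\ref{H}) gives
$F_{m-1}/\bar F_{m-1}\equiv qF_m/\bar F_m$ modulo $D$. Hence $D$ divides $F_m$
modulo $q^{-m-C}$, and $D_m\equiv D$ modulo the same power. The product
\be\label{prod}
R(x)=\prod_{m\ge0}D_m(x-m)\prod_{m<0}\frac{D_m(x-m)}{D(x-m)}
\ee
therefore converges $q$-adically, and it has degree $\nu$. Since
$Y(x+m)=F_{m-1}/F_m$, the coefficients of $Y(x)R(x)/(D(x)R(x-1))$ are regular at
every integer. They have no other poles, and the ratio tends to 1 at infinity,
so it equals 1. Comparing the terms of relative order $1/x$ gives the last
claim. Reflection gives $\bar R$. Uniqueness holds because a periodic rational
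function is constant.
\end{proof}

We define the \emph{ring of vacua} by the condition $D=x^N$:
\[
M=\Q[[\delta,q]]/(\chi_2,\dots,\chi_N).
\]
Let $M_\alpha$ be the quotient of $\Q[[\alpha,\delta,q]]$ defined by
$D=\prod(x-\alpha_j)$, where $\sum\alpha_j=0$. At $q=0$ we can factor
$t=\prod t^{(c)}$ over the distinct values $c$ of the $n_j$, with $t^{(c)}$
close to a power of $x-c$. Then $D=\prod t^{(c)}(x+c)$. Thus $M/qM$ is the
cohomology ring of the variety of flags of type $(N_1,\dots,N_r)$ in the Borel
presentation, and it has dimension $\mu$. So the $N-1$ equations form a regular
sequence, and $M$ and $M_\alpha$ are free of rank $\mu$ over $\Q[[q]]$ and
$\Q[[\alpha,q]]$ respectively.

\subsection{Comparison with the Toda spectrum}

We use a series form of the Baxter kernel of \cite{PG}, compare \cite{pronko}:
\be\label{f}
f^a_x(X)=\sum_{k\in\Z_{\ge0}^N}\ \prod_j
\frac{(-\Lambda^2)^{k_j}\,e^{(a_j+k_j-k_{j-1})X_j}}{k_j!\;\Gamma(1+x-a_j+k_{j-1})}.
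\ee
This function is entire in all its variables and obeys
\be\label{TQ}
\hat t(x)f_x^a=f^a_{x-1}+qf^a_{x+1}.
\ee
Indeed, put $U_j=e^{X'_j-X_j}$ and $V_j=\Lambda^2e^{X_j-X'_{j+1}}$. Then $f^a_x$
is the coefficient of $e^{-a\cdot X'}$ in the formal series
$\prod_j e^{-V_j}\sum_{c\in a_j+\Z}U_j^{-c}/\Gamma(1+x-c)$. On this series
$x-P_j$ acts as $U_j+V_j$, while $y_j=V_jU_{j+1}$. By inclusion and exclusion
(\ref{transfer}) becomes the sum of the cyclic words in which no $V_j$ is
followed by $U_{j+1}$. This sum is $\prod U_j+\prod V_j$. The first product
shifts $x$ by $-1$, and the second is $q$ times its inverse.

\begin{lemma}\label{Lspec}
If $M[1/q]$ is reduced, Theorem \ref{T1} holds for the level $n$.
\end{lemma}

\begin{proof}
Allow Bloch waves $e^{\alpha\cdot X}\times(\text{periodic})$ with small $\alpha$,
$\sum\alpha_j=0$. Take the Riesz projection of $\mathcal H$ near
$\frac12\sum n_j^2$ and split it by the other Hamiltonians \cite{kato}. This
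gives a holomorphic family of subspaces of dimension $\mu$ deforming the level.
Let $\Psi$ be the projection followed by coordinates on its image. Then
$\Psi\hat t(x)=t(x;\hat\delta)\Psi$, where the $\hat\delta_j(\alpha,\Lambda^2)$
are commuting $\mu\times\mu$ matrices vanishing at the origin.

Let $Q_m$ be the matrix with columns $\Psi(f^a_{x+m})$, where $a=n'+\alpha$ and
$n'$ runs over the rearrangements of $n$. We expand it in $x,\alpha,\Lambda^2$.
The matrix $Q_C$ is invertible, and by (\ref{TQ}) the $Q_m$ satisfy the first
equation (\ref{rec}). For $m\ge C$ the differences $e_m=Q_{m-1}-Y(x+m)Q_m$ obey
$e_m=qY(x+m+1)^{-1}e_{m+1}$ and so vanish. Therefore $Q_m=F_mQ_C$ for all $m$.

At $x=\alpha_j$ the gamma functions in (\ref{f}) remove the terms with
$k_{j-1}<n'_j-m$. Hence $Q_m\to0$ in powers of $\Lambda$ as $m\to-\infty$, and
(\ref{H}) gives $H(\alpha_j)=0$. The differences $\alpha_i-\alpha_j$ are not zero
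divisors, so $D=\prod(x-\alpha_j)$ holds for the matrices $\hat\delta$.

Over an algebraic closure of the field of fractions, the $\mu$ joint eigenvalues
of $\hat\delta$ are therefore points of $M_\alpha$. They are distinct, because at
$\Lambda=0$ they are the polynomials $\prod(x-n'_j-\alpha_j)$. So they are all the
points of $M_\alpha$. Consequently every linear combination of the $\delta_j$ has
the same characteristic polynomial on our subspace and on $M_\alpha$. Now put
$\alpha=0$. If $M[1/q]$ is reduced, the discriminant for a generic combination is
a nonzero power series. It is the Taylor series of a holomorphic function of
$\Lambda^2$, which then has no zeros in a punctured disc.
\end{proof}

\subsection{The dual variable}

Over $M$ we have $D=x^N$. By (\ref{prod}), $R$ then has poles only at negative
integers, of order at most $N$, and modulo $q^i$ it has none to the left of
$-C-i$. Put
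\be\label{u}
u_m=R(x+m)\frac{\Gamma(1+x)^N}{\Gamma(1+x+m)^N},\qquad
\bar u_m=\bar R(x+m)\frac{\Gamma(x+m)^N}{\Gamma(x)^N}.
\ee
Here $u_C$ and $\bar u_{-C}$ are units of $M[[x]]$, and by (\ref{R}) we have
$u_m=u_CF_m$ and $\bar u_m=\bar u_{-C}\bar F_m$. The Wronskian of $u$ and
$\bar u$ is $x^NZ(x+m)$, where
\[
Z(x)=R(x-1)\bar R(x)-\frac{qR(x)\bar R(x-1)}{x^N(x-1)^N}.
\]
Thus $Z$ is periodic and tends to 1 at infinity. So $Z=1$, that is
\be\label{W}
u_{m-1}\bar u_m-qu_m\bar u_{m-1}=x^N,\qquad u_C\bar u_{-C}H=x^N .
\ee
The sequences $q^mu_m$ and $\bar u_m$ satisfy the same recursion, and (\ref{W})
makes them proportional modulo $x^N$. There are therefore polynomials $A,B$ of
degree less than $N$ over $M[1/q]$ such that, for all $m$,
\be\label{B}
\bar u_m\equiv Bq^mu_m,\qquad AB\equiv1,\qquad B\equiv B(0)e^{b(x)}\pmod{x^N}.
\ee
The polynomial $b$ belongs to $\fb=\mathrm{span}(x,\dots,x^{N-1})$. It replaces
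the dual periods $a_D$ at the resonance. The shift of $t$ multiplies $B$ by $q$
and preserves $b$. The reflection sends $B(x)$ to $A(-x)$, and $b$ to
$\sigma b=-b(-x)$.

By Puiseux's theorem every geometric point of $M[1/q]$ is given by $q=s^e$ and
$\delta(s)\in sE[[s]]^{N-1}$, for some number field $E$. We call it a
\emph{vacuum} and put $K=E((s))$. Let $J$ be the differential of
$\delta\mapsto D$ at a vacuum. It is an endomorphism of the space of polynomials
of degree at most $N-2$ over $K$, and \emph{$M[1/q]$ is reduced if $J$ is
invertible at every vacuum}. A vector $v\in\ker J$, scaled to be divisible by
$s$, gives a vacuum $\delta+\epsilon v$ over the dual numbers, $\epsilon^2=0$.

\begin{lemma}\label{Lrig}
Let two vacua $t,t'$, possibly of different levels or over the dual numbers,
have the same $b$. Then $t'(x)=t(x+l)$ for an integer $l$. In particular
$db(v)\ne0$ for $0\ne v\in\ker J$.
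\end{lemma}

\begin{proof}
Shift $t'$ so that $|\nu'-\nu|<N$, and write $B'=cB$. By (\ref{B}), $x^N$ divides
\[
cu'_m\bar u_m-\bar u'_mu_m=x^NZ_0(x+m),\qquad Z_0=x^{-N}(cR'\bar R-\bar R'R).
\]
So $Z_0$ has no poles. It vanishes at infinity, hence $Z_0=0$. This gives
$\nu'=\nu$, $c=1$ and $R'/R=\bar R'/\bar R=:\rho$. By (\ref{B}) again, $x^N$ divides
$u'_{m-1}\bar u_m-qu_m\bar u'_{m-1}=x^N\rho(x+m-1)$. So $\rho$ has no poles, and
$\rho=1$. Then $Y'=Y$ and $t'=t$.
\end{proof}

\subsection{An example}

Take $N=4$ and $n=(-1,0,0,1)$, so that $\mu=12$. Up to a unit,
\[
H=Y(x+1)\,t(x)\,\bar Y(x-1)-q\bigl(Y(x+1)+\bar Y(x-1)\bigr).
\]
Give $x,\delta_2,\delta_3,\delta_4,q$ the weights $1,1,1,2,3$. The leading part of
the vacuum equations is
\[
\bigl((2x+\delta_3)^2-\delta_2^2\bigr)(x^2-\delta_3x-\delta_4)-2q\delta_2=4x^4 .
\]
These are the relations of the sigma model on the point-hyperplane flag variety
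in $\mathbf C^4$, at a special ratio of its two K\"ahler parameters (compare
Section 7 of \cite{CP}). There are nine simple solutions, with $\delta_2^3=-8q$
or $\delta_2^3=2q$, and a \emph{triple} solution $\delta=0$.

The triple solution is resolved on a different scale. With the weights
$1,2,1,2,2$ we get
\[
(2x+\delta_3)^2(x^2-\delta_3x-\delta_4)
-q\bigl(10x^2+2\delta_3x+2\delta_2+2\delta_4-q/6\bigr)=4x^4 .
\]
Its solutions $(\delta_2,\delta_3,\delta_4)$ are $(31q/12,\,0,\,-5q/2)$ and
$(7q/12,\,\pm2\sqrt{-q},\,q/2)$. All twelve solutions are simple and lift to
vacua. Nine levels split at the order $q^{1/3}$, and the other three only at the
order $q^{1/2}$. For a general level we do not know in advance at which order
the splitting appears.

\section{Instanton series at large prime order}

\subsection{A derivation}

Fix a vacuum. Infinitely many primes $p$ split completely in $E$. Choose an
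embedding $E\subset\Q_p$ for each of them, and a nonprincipal ultrafilter on
this set of primes. ``Almost all $p$'' refers to this ultrafilter. Let
$\mathcal O$ be the ultraproduct of the rings $\Z_p$, and let $\pi\in\mathcal O$
be the class of the sequence $(p)$. The $\pi$-adic completion of $\mathcal O$ is
a complete discrete valuation ring whose residue field $\kappa$ has
characteristic zero. By Cohen's theorem we can identify it with $\kappa[[\pi]]$,
and $E\subset\kappa$. A sequence $c_p\in\Q_p$ with valuations bounded below thus
has a polar part
\[
\pol(c_p)\in\mathcal O[1/\pi]/\mathcal O=\kappa((\pi))/\kappa[[\pi]] .
\]

Let $z$ be a finite set of variables, possibly empty. We call a series
$f=\sum f_{i,j}z^is^j\in E[[z]]((s))$ \emph{tame} if two conditions hold.
\begin{itemize}
\item There is $c$ such that, for almost all $p$, all $f_{i,j}$ with $j<ep-c$ lie
in $\Z_p$.
\item For fixed $i,j$ the sequence $f_{i,ep+j}$ has valuations bounded below for
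almost all $p$.
\end{itemize}
For such $f$ we put
\[
\nabla f=\sum_{i,j}\pol(f_{i,ep+j})\,z^is^j=\sum_{m\ge1}\pi^{-m}\,\nabla_mf,
\qquad \nabla_mf\in\kappa[[z]]((s)).
\]

\begin{lemma}\label{Ltame}
(i) Tame series form a ring, closed under $\partial/\partial z$, and each
$\nabla_m$ is an $E$-linear derivation. The tame elements of $K$ form a field
$\mathbb T$. If $G(z,s)$ is tame and we substitute for $z$ tame series divisible
by $s$, the result is tame and
\[
\nabla\bigl[G(z(s),s)\bigr]=(\nabla G)(z(s),s)+\partial_zG(z(s),s)\cdot\nabla z .
\]
(ii) Let $\delta(s)\in sE[[s]]^d$ solve a system of tame equations
$h(\delta,s)=0$ with $h\in E[[\delta,s]]$. Suppose that the series
$h(\delta(s)+z,s)$ generate an ideal of finite colength in $K[[z]]$. Then
$\delta(s)$ is tame.
\end{lemma}

\begin{proof}
(i) Cut each series at the order $s^{ep-c}$. The lower part is $p$-integral. A
product of two upper parts does not reach the order $s^{ep+j}$ when $p$ is large.
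In a term with one upper part, the other factors enter only through finitely
many coefficients, which do not depend on $p$. This gives the product rule and
the chain rule. Inverses are obtained by substitution into $1/(1+z)$.

(ii) Let $\mathfrak p$ be the set of tame $g\in E[[\delta,s]]$ vanishing on
$\delta(s)$. Let $r$ be the rank of their differentials in $\delta$ at this point,
and choose $g_1,\dots,g_r\in\mathfrak p$ with a nonzero $r\times r$ Jacobian minor.
Suppose that $r<d$. Bordering this minor by one more variable and one more
function $g$ defines a vector field $g\mapsto Vg$. It has tame coefficients, it
is nonzero at the point, and it preserves $\mathfrak p$. So all $V^jh$ vanish at
the point, and $h$ vanishes on the formal integral curve of $V$. This contradicts
finite colength. Hence $r=d$.

Let the Jacobian determinant of $g_1,\dots,g_d$ at the point have order $l$ in
$s$. Write $\delta=\delta^0+s^{l+1}z$, where $\delta^0$ is the Taylor polynomial
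of degree $l+1$. Multiply the equations $g_i=0$ by $s^{-l-1}$ and by the inverse
Jacobian matrix at $\delta^0$. They become $z=z^0(s)+sG(z,s)$ with tame $z^0$ and
$G$. This expresses the coefficient of $s^j$ in $z$ as an integer polynomial, of
total order $j$, in the earlier coefficients and those of $z^0$ and $G$. Both
conditions of tameness follow by induction.
\end{proof}

\subsection{Derivative of the Hill determinant}

Put $g(x)=\prod_{l=1}^{p-1}(x+l)^{-N}$. This is a unit of $\Z_p[[x]]$, and
$g(x-p)=g(-x)$ for odd $p$. Directly from (\ref{u}),
\be\label{shift}
u_{m+p}(x)=\frac{g(x)}{(x+p)^N}\,u_m(x+p),\qquad
\bar u_{m+p}(x)=\frac{x^N}{g(x)}\,\bar u_m(x+p).
\ee
Define, modulo $x^N$,
\be\label{Theta}
\Theta=\pol\left[B(x)\frac{A(x+p)\,g(x)^2}{(x+p)^N}
+A(x)\frac{B(x-p)\,g(-x)^2}{(x-p)^N}\right].
\ee
Here and below $\pol$ acts on the $p$-dependent numerical coefficients of the
expansion in $x$. The expression $\Theta$ depends only on $b$, and its pole in
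$\pi$ has order at most $2N-1$.

\begin{lemma}\label{LH}
The series $Y(x+C)$, $\bar Y(x-C)$ and $H$ are tame in $x,\delta,s$. Modulo the
ideal $(\chi)$,
\be\label{dY}
\nabla Y(x+C)=-\frac{q^{-C}}{u_C^2}\pol\frac{A(x+p)\,g(x)^2}{(x+p)^N},
\ee
and $u_C\bar u_{-C}\nabla H\equiv-\Theta$ modulo $x^N$.
\end{lemma}

\begin{proof}
Put $L=p-C$. For $C\le m\le L$ the number $t_0(m)$ is a $p$-adic unit. So the
continued fraction $Y^{tr}$ for $Y(x+C)$ which stops at $t(x+L-1)$ is
$p$-integral to all orders. Subtracting the two continued fractions floor by
floor gives
\be\label{tr}
Y(x+C)-Y^{tr}=-q^{L-C}F_L/\Delta .
\ee
Here $\Delta$ is the tridiagonal determinant with diagonal entries $t(x+m)$,
$C<m<L$, and off-diagonal products $q$. In $F_L/\Delta$ each power of $q$ brings
at most two factors $1/t(x+m)$ with $m>L$, and the $t_0(m)$ which occur at a
fixed order have valuation at most $N$. This proves that $Y(x+C)$ is tame.

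Over $M$ we have $x^N\Delta=u_C\bar u_L-q^{L-C}\bar u_Cu_L$. Indeed, both sides
satisfy the second recursion (\ref{rec}) in $L$, and by (\ref{W}) they have the
same initial values. To compute a given coefficient of $\nabla Y(x+C)$ we need
$F_L/\Delta$ only to an order in $(\delta,q)$ which is independent of $p$. To
this order (\ref{shift}) gives
\[
\frac{F_L}{\Delta}=\frac{x^Nu_L}{u_C^2\,\bar u_L}
=\frac{g(x)^2}{u_C^2\,(x+p)^N}\;\frac{u_{-C}}{\bar u_{-C}}(x+p).
\]
By (\ref{B}), the coefficients of $(u_{-C}/\bar u_{-C})(y)-q^CA(y)$ are fixed
rational functions divisible by $y^N$. At $y=x+p$ they lie in
$(x+p)^N\Z_p[[x]]$ for large $p$, so they do not contribute to the polar part.
This proves (\ref{dY}). Reflection gives the corresponding result for
$\bar Y(x-C)$.

Finally, $H$ is an integer polynomial in $x,\delta,q,Y(x+C),\bar Y(x-C)$. By
(\ref{H}) its derivatives in the last two arguments are $\bar F_C$ and $F_{-C}$.
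Since $\bar F_C\equiv Bq^Cu_C/\bar u_{-C}$, equation (\ref{dY}) gives the first
term of (\ref{Theta}). The second term is its reflection.
\end{proof}

\begin{lemma}\label{Lmaster}
The vacuum $\delta(s)$ is tame, $\nabla_m\delta=0$ for $m\ge2N$, and
\be\label{master}
J\,\nabla\delta=\Theta(b).
\ee
Equation (\ref{master}) also holds for the vacuum $\delta+\epsilon v$ if
$v\in\ker J$ is tame. The kernel of $J$ has a basis of tame vectors.
\end{lemma}

\begin{proof}
The coefficients $h_0,\dots,h_{N-1}$ of $H$ modulo $x^N$ are tame and generate
the ideal $(\chi)$. Since $M$ is finite over $\Q[[q]]$, Lemma \ref{Ltame}(ii)
applies. The kernel of $J$ is the kernel of the tame matrix
$\partial h/\partial\delta$. Now apply the chain rule to $H\equiv0$ modulo $x^N$.
At a vacuum, (\ref{W}) gives $u_C\bar u_{-C}\,d_\delta H\equiv d_\delta D$, and
Lemma \ref{LH} gives (\ref{master}). The same argument works over the dual
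numbers.

Let $m\ge2N$ and $w=\nabla_m\delta$. Let $\mathcal I\subset\mathbb T[[z]]$ be the
ideal generated by the $h_i(\delta(s)+z,s)$, and let $\mathcal I'$ be its
extension to $\kappa((s))[[z]]$. Let $\nabla_m$ act on the coefficients of series
in $z$. By Lemma \ref{LH} we have $\nabla_mh_i\in(\chi)$. So, by the chain rule,
the derivation $\nabla_m-w\cdot\partial_z$ maps $\mathcal I$ into $\mathcal I'$.
Take the least $r$ with $z_j^r\in\mathcal I$. It is also the least for
$\mathcal I'$, since the ideal has finite colength. Applying the derivation gives
$rw_jz_j^{r-1}\in\mathcal I'$, so $w_j=0$.
\end{proof}

\subsection{Derivative of the dual variable}

The dual variable has a pole in $\pi$ of higher order than $\delta$. From now on
$k$ denotes the largest odd number less than $N$. We write $b=\sum b_jx^j$ and
$\beta_i=\binom{-N}{N+i}$.

\begin{lemma}\label{Lb}
The $b_j$ are tame, and $\nabla_{2N+k}\,b=-2\beta_kx^k$. Consequently $b_k$ is
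transcendental over the field $\kappa(b_j:j\ne k)\subset\kappa((s))$.
\end{lemma}

\begin{proof}
\emph{Step 1: an estimate.} Let $\|\cdot\|$ be the Gauss norm on $\Q_p(x)$.
Suppose that $f$ vanishes at infinity, has poles only at integers, and has
$\|f\|=1$. Its reduction $\bar f$ modulo $p$ is then nonzero and has a pole.
\begin{itemize}
\item If the poles of $f$ miss a residue class, $\bar f$ is not periodic. Hence
$\|f(x-1)-f(x)\|=\|f\|$.
\item If the poles of $\bar f$ have order less than $p$, then $\bar f'\ne0$ and
$\|f(x-p)-f(x)\|=1/p$. By telescoping, $\|f\|\le p\,\|f(x-1)-f(x)\|$.
\end{itemize}

At the vacuum write $R=R_0S$, where $R_0=R|_{s=0}$ and $S=1+\sum_{i\ge1}S_is^i$.
Each $S_i$ vanishes at infinity, and its poles are integers in $[-C-i/e,\,C]$ of
order at most $2N$. We have $S(x-1)/S(x)=Y/t_0$. The coefficients of $Y/t_0$ are
integer polynomials in $x$, the $1/t_0(x+m)$ and the coefficients of $\delta(s)$.
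By Lemma \ref{Lmaster} they have norm at most 1 below an order $s^{ep-c}$, and at
most $p^{2N-1}$ at the order $s^{ep+j}$ for fixed $j$ and almost all $p$.

Enlarge $c$ if necessary. The first inequality gives $\|S_i\|\le1$ for
$i<ep-c$, by induction on $i$. Let $S^<$ be the sum of these terms, and write
$S=S^<(1+T)$. Modulo $s^{2(ep-c)}$,
\[
T(x-1)-T(x)=\frac{Y(x)}{t_0(x)}\,\frac{S^<(x)}{S^<(x-1)}-1 .
\]
The coefficient $T_{ep+j}$ is a combination of boundedly many $S_i$, with
coefficients independent of $p$. Its poles have bounded order and lie in an
interval shorter than $2p$. The second inequality therefore gives
$\|T_{ep+j}\|\le p^{2N}$, and so $\|S_{ep+j}\|\le p^{2N}$.

The same bounds hold for the coefficients of $u_C$. In the disc $|x|_p<1$ its
coefficients below an order $s^{ep-c}$ have no poles. The coefficient of
$s^{ep+j}$ can have a pole there only at $x=-p$, of order at most $N$. A rational
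function without poles in the disc has Taylor coefficients bounded by its Gauss
norm. Hence the Taylor coefficients of $u_C$ at $x=0$ are tame.

\emph{Step 2: the pole at $x=-p$.} Use (\ref{shift}) and (\ref{B}) with $m=C-p$.
They show that
\be\label{pp}
u_C(x)-\frac{q^p\,\Xi(x)}{x^N(x+p)^N},\qquad
\Xi(x)=q^{-C}\bar u_C(x)A(x+p)g(x)^2,
\ee
is regular at $x=-p$. For large $p$ the coefficient of $s^j$ in $\Xi$ has norm at
most 1 and no poles in the disc. So the coefficient of $s^{ep+j}$ in (\ref{pp})
has norm at most $p^{2N}$, and its only pole in the disc is at $x=0$. Its Laurent
coefficients at $x=0$ are then bounded by $p^{2N}$. With $\Xi=\sum\Xi_lx^l$ we
obtain, up to poles in $\pi$ of order at most $2N$,
\[
[x^i]\,\nabla u_C=\pol\sum_{l<i}\Xi_l\,\beta_{i-l}\,p^{-(2N+i-l)} .
\]

Write $u_C=u^{(0)}+u^{(1)}x+\dots$ and $\gamma=g(0)^2$. We have
$\Xi\equiv u_CB(x)A(x+p)g(x)^2$ modulo $x^N$. Also $\gamma\equiv1$ and
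$g'(0)\equiv0$ modulo $p$, by Wilson's theorem and $\sum_{l<p}1/l\equiv0$. Hence
\[
\Xi_0=\gamma u^{(0)}(1-pb_1)+O(p^2),\qquad \Xi_1=\gamma u^{(1)}+O(p).
\]
For $N\ge3$ this gives, modulo $x^N$ and up to poles of order at most $3N-3$,
\be\label{du}
\frac{\nabla u_C}{u_C}=\gamma\left[
\frac{\beta_{N-1}(1-\pi b_1)\,x^{N-1}}{\pi^{3N-1}}
+\frac{\beta_{N-2}\,x^{N-2}}{\pi^{3N-2}}\right].
\ee
For $N=2$ the term of order $3N-1$ is still correct, and only this term is needed.

\emph{Step 3.} The reflection preserves $b_1$. So
$\nabla\bar u_{-C}/\bar u_{-C}$ is given by (\ref{du}) with $x\to-x$. Now
$B\equiv q^{-C}\bar F_C\,\bar u_{-C}/u_C$. The factor $\bar F_C$ is a polynomial
in $x,\delta,q,\bar Y(x-C)$. By the reflection of (\ref{dY}) and Lemma
\ref{Lmaster}, $\nabla\bar F_C$ has poles of order at most $2N-1$ modulo $x^N$.
Thus $b$ is tame and, to the stated accuracy, $\nabla b$ is $-2$ times the odd
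part of (\ref{du}). For even $N$ this is the first term and $k=N-1$. For odd $N$
it is the second term and $k=N-2$. This proves the formula.

The derivation $\nabla_{2N+k}$ kills the $b_j$ with $j\ne k$ and does not kill
$b_k$. So $b_k$ is transcendental over $E(b_j:j\ne k)$. We can replace $E$ by
$\kappa$, since $E((s))$ and $\kappa$ are linearly disjoint over $E$.
\end{proof}

\section{Splitting of the levels}

\subsection{A polynomial map}

The pairing $\langle\xi,\theta\rangle=\Res_{x=0}\xi\theta/x^N$ identifies $\fb$
with the dual of the space of polynomials of degree at most $N-2$. Under this
pairing $\Theta$ is a gradient. Indeed,
\[
\frac{A(x+p)}{(x+p)^N}=\Res_{y=0}\frac{A(y)}{y^N(p+x-y)},
\]
and there is a similar formula for $B$. Hence
\[
\langle\xi,\Theta\rangle=\pol\Res_{x=0}\Res_{y=0}
\frac{B(x)A(y)\left[\xi(x)g(x)^2-\xi(y)g(-y)^2\right]}{x^Ny^N(p+x-y)} .
\]
The difference $g(x)-g(-y)=g(x)-g(y-p)$ is divisible by $p+x-y$ in $\Z_p[[x,y]]$.
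We may therefore replace both squares by $g(x)g(-y)$. After the change $y\to-y$
we get
\be\label{grad}
\langle\xi,\Theta(b)\rangle=(-1)^{N-1}d\Phi_b(\xi),\qquad
\Phi(b)=\pol\Res_{x=0}\Res_{y=0}\frac{e^{b(x)-b(-y)}g(x)g(y)}{x^Ny^N(\pi+x+y)} .
\ee
Here $g$ is regarded as a unit of $\kappa[[\pi,x]]$, and nothing else about it
will be used. The map $\Phi$ is a polynomial map over $\kappa$ from $\fb$ to the
span of $\pi^{-1},\dots,\pi^{1-2N}$. It is invariant under $\sigma$, which fixes
odd polynomials and changes the sign of even ones.

\begin{lemma}\label{LPhi}
Let $b^0\in\fb$ have coefficients in a field $\kappa'\supset\kappa$, and let
$b=b^0+\lambda x^k$ with $\lambda$ transcendental over $\kappa'$. Over any
extension of $\kappa'(\lambda)$ the following holds.

(a) If $b$ is not odd, $d\Phi_b$ is injective.

(b) If $b$ is odd, $d\Phi_b$ kills the even elements of $\fb$ and is injective on
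the odd ones. For nonzero even $\xi,w\in\fb$, the vector $d^2\Phi_b(\xi,w)$ is not
in the image of $d\Phi_b$.
\end{lemma}

\begin{proof}
Put $\lambda=\eta^{-k}$ and rescale $x,y,\pi$ by $\eta$. Up to invertible
diagonal changes of source and target, we then have a $\sigma$-invariant map
$\Phi^\eta$, polynomial in $\eta$, at the point $c_\eta=x^k+b^0(\eta x)$. At
$\eta=0$ the factor $g$ becomes a nonzero constant. Up to this constant,
$\Phi^0(c)$ is the Laplace transform, $\tau^m\mapsto m!\,\pi^{-m-1}$, of
\[
\varphi_c(\tau)\,\varphi_{\sigma c}(\tau),\qquad
\varphi_c(\tau)=[x^{N-1}]\,e^{c(x)-\tau x}.
\]
Let $\varphi$ be this polynomial for $c=x^k$, and put
$\varphi^\xi=\xi(-\partial_\tau)\varphi$. Since $\varphi$ has degree $N-1$, we have
$\varphi^\xi\ne0$ for $0\ne\xi\in\fb$. Identify polynomials with their Laplace
transforms. At $c=x^k$, for odd $\zeta$ and even $\xi,w$,
\be\label{limit}
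d\Phi^0(\zeta)=2\varphi\,\varphi^\zeta,\qquad
d^2\Phi^0(\xi,w)=2\varphi\,\varphi^{\xi w}-2\varphi^\xi\varphi^w .
\ee

We claim that $\varphi$ does not divide $\varphi^\xi\varphi^w$ for nonzero even
$\xi,w\in\fb$. For $N=2$ there are no such elements. For $N=3$ the product is a
nonzero constant. For $N\ge4$,
\[
\varphi=\frac{(-\tau)^{N-1}}{(N-1)!}+(-\tau)^{N-1-k},\qquad N-1-k\in\{0,1\}.
\]
This polynomial has $k$ distinct nonzero roots, and no two of them are opposite
because $k$ is odd. Each of $\varphi^\xi,\varphi^w$ is even or odd and has degree
at most $N-3\le k-1$. So each vanishes at no more than $(k-1)/2$ of these roots,
which proves the claim. By (\ref{limit}), the vectors
\be\label{indep}
d\Phi^0(x),\ d\Phi^0(x^3),\ \dots,\ d\Phi^0(x^k),\ d^2\Phi^0(\xi,w)
\ee
are linearly independent for all nonzero even $\xi,w$.

(b) The even elements are killed because of the invariance under $\sigma$. The
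triples $(\eta,[\xi],[w])$ for which the vectors (\ref{indep}), formed with
$\Phi^\eta$ at $c_\eta$, are dependent make up a closed subset of a line times two
projective spaces. Its projection to the line is closed and omits $\eta=0$. So
the projection is finite and contains no transcendental $\eta$. For $N=2$ only
$d\Phi^0(x)\ne0$ is needed.

(a) The even part of $c_\eta$ is $\eta^{2j}(w+O(\eta))$ for some $j\ge1$ and some
even $w\ne0$. For even $\xi$, the vector $d\Phi^\eta(\xi)$ is an odd function of
this even part. Hence it equals $\eta^{2j}(d^2\Phi^0(\xi,w)+O(\eta))$. Divide the
even columns of $d\Phi^\eta$ by $\eta^{2j}$. By (\ref{indep}) the resulting matrix
has full rank at $\eta=0$, and therefore at transcendental $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{Lspec} it is enough to show that $J$ is invertible at every vacuum.
Suppose that it is not. By Lemma \ref{Lb}, Lemma \ref{LPhi} applies to the dual
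variable $b$ of this vacuum, with $\lambda=b_k$. Let $\xi\in\fb$ be any nonzero
element annihilating the image of $J$. Equations (\ref{master}) and (\ref{grad})
give $d\Phi_b(\xi)=0$. By Lemma \ref{LPhi}, $b$ is odd and every such $\xi$ is
even.

Since $\sigma b=b$, the reflected vacuum has the same dual variable. By Lemma
\ref{Lrig} there is an integer $l$ such that $t$ is fixed by the involution
\[
\iota t(x)=(-1)^Nt(-x-l).
\]
This involution fixes $t_0$ and acts linearly, with rational coefficients, on
$\delta$. It sends $D(x)$ to $(-1)^ND(-x)$ and $b$ to $\sigma b$. Therefore $J$
splits into two square blocks, acting on the $\iota$-invariant and the
$\iota$-anti-invariant vectors. The first block takes values in the polynomials
with the parity of $N$, which are dual to the odd part of $\fb$. No nonzero odd
element annihilates the image of $J$, so this block is invertible.

Choose a tame vector $0\ne v\in\ker J$ divisible by $s$. It is anti-invariant.
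Hence $w=db(v)$ is even, and $w\ne0$ by Lemma \ref{Lrig}. The coefficient of
$\epsilon$ in (\ref{master}) for the vacuum $\delta+\epsilon v$ is
\[
J\,\nabla v+d^2D(v,\nabla\delta)=d\Theta_b(w).
\]
Pairing with $\xi$ removes the first term:
\[
\langle\xi,d^2D(v,\nabla\delta)\rangle=(-1)^{N-1}d^2\Phi_b(\xi,w).
\]
On invariant vectors the functional $\langle\xi,d^2D(v,\cdot)\rangle$ equals
$\langle\zeta,J\,\cdot\rangle$ for some odd $\zeta$, because the first block is
invertible. Each $\nabla_m\delta$ is invariant. So by (\ref{master}) and
(\ref{grad}) the left side is $(-1)^{N-1}d\Phi_b(\zeta)$. We arrive at
$d^2\Phi_b(\xi,w)=d\Phi_b(\zeta)$, which contradicts Lemma \ref{LPhi}(b).
Theorem \ref{T1} is proved.

\section{Spectrum at finite coupling}

To prove Theorem \ref{T2} we must show that no eigenvalue arrives from infinity
at a finite coupling.

\begin{lemma}\label{Lfar}
Let $\rho>0$ and $0<\eta<1/(4N)$. There is $r$ with the following property. If
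$|\Lambda|\le\rho$ and the set of roots of a joint eigenvalue $t$ has diameter
greater than $r$, then each root is within $2N\eta$ of an integer.
\end{lemma}

\begin{proof}
Take a bounded functional $\Psi\ne0$ with $\Psi\hat t(x)=t(x)\Psi$, and choose
$a\in\Z^N$ with $\Psi(e^{a\cdot X})\ne0$. By (\ref{TQ}) the entire function
$Q(x)=\Psi(f^a_x)$ satisfies $t(x)Q(x)=Q(x-1)+qQ(x+1)$. Dominated convergence in
(\ref{f}) gives
\be\label{asym}
Q(x)\prod_j\Gamma(1+x-a_j)\to\Psi(e^{a\cdot X})
\ee
as $|x|\to\infty$ with the distance from $x$ to $\Z$ bounded below.

Consider the $\eta$-neighbourhood of the roots of $t$ and all their integer
translates. A connected component $\mathcal U$ of it has diameter at most
$2N\eta$. Suppose that its closure contains no integer. For
$x\in\partial\mathcal U$ and all $m$ we have $|t(x+m)|\ge\eta^{N-1}r/2$. So for
large $r$ we have $|q/(t(x+m)t(x+m+1))|\le1/4$. The ratios
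\[
\omega_m=\frac{Q(x+m-1)}{t(x+m)Q(x+m)}\qquad\text{satisfy}\qquad
\omega_m=1-\frac{q}{t(x+m)\,t(x+m+1)\,\omega_{m+1}} .
\]
By (\ref{asym}) they tend to 1 as $m\to+\infty$. Descending in $m$ we get
$|\omega_m-1|\le1/2$ for all $m$.

Let $z_m$ be the number of zeros of $Q$ in $\mathcal U+m$. By the argument
principle, $z_{m-1}-z_m$ is the number of roots of $t$ in $\mathcal U+m$. By
(\ref{asym}), $z_m=0$ for large $|m|$. Summing over $m$ shows that no translate of
$\mathcal U$ contains a root, which is a contradiction.
\end{proof}

Fix the total momentum, $\rho$, $\eta$ and any sufficiently large $r$. For each
level $n$ let $\mathcal N_n$ be the set of polynomials whose roots, in some order,
are within $2N\eta$ of the $n_j$. These compact sets are disjoint and form a
locally finite family. Let $\mathcal K$ consist of the polynomials whose roots
have diameter at most $r$, together with all $\mathcal N_n$ which contain such a
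polynomial. It is compact. By Lemma \ref{Lfar}, for $|\Lambda|\le\rho$ the joint
spectrum outside $\mathcal K$ stays at a positive distance from $\mathcal K$.

The joint Riesz projection on $\mathcal K$ is therefore holomorphic in
$|\Lambda|<\rho$ and has constant finite rank. On its image, the discriminant of a
generic linear combination of the Hamiltonians is a holomorphic function of
$\Lambda$. By Theorem \ref{T1} it does not vanish identically, so its zeros are
isolated. Taking the union over the total momenta and over integer $\rho$ and $r$
gives a countable set of couplings. Outside this set all joint eigenvalues are
simple.

For completeness we use Keldysh's theorem \cite{GK}: a bounded perturbation of a
self-adjoint operator whose resolvent lies in a Schatten class has a complete
system of root vectors. It applies to $\mathcal H$. When the joint spectrum is
simple, each root subspace of $\mathcal H$ is spanned by joint eigenfunctions.
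This proves Theorem \ref{T2}.

To summarize, the type B spectrum with vanishing Bloch phases is non-degenerate
for every $N$, as asserted in \cite{GMS,gorsky}. In the language of the
Bethe/gauge correspondence, the twisted chiral ring at each maximal resonance is
semisimple for small $\Lambda\ne0$, even when the ring of the limiting flag sigma
model is not. The proof gives no bound on the order at which a given level
splits. We have also not treated the partial resonances, where only some of the
Bloch phases coincide.

\end{document}
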